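\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\hd}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newenvironment{stmt}[1]{\hd{#1}\itshape}{\par\medskip}

\title[From $\lambda$-free to $\lambda$-separable]
{From $\lambda$-free to $\lambda$-separable abelian groups without
$\lambda$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of Shelah's theorem that a $\lambda$-free
non-free abelian group of cardinality $\lambda$ yields a $\lambda$-separable
one. The new group is built with a homomorphism onto the given group whose
kernel is free. It therefore inherits $\lambda$-freeness, and neither
$\lambda$-systems nor transversals are needed. The only non-elementary result
quoted in the proof is singular compactness.
\end{abstract}

\maketitle

\section*{\S0 Introduction}

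\hd{Convention} All groups are abelian. For a sequence of subgroups $X_\alpha$
we write $X_{<\beta}=\sum_{\alpha<\beta}X_\alpha$. We use without comment that
subgroups of free groups are free and that epimorphisms onto free groups split.
In particular, a continuous chain which starts at $0$ and has free successive
quotients has a free union.

\medskip
Eklof and Mekler \cite[p.~453]{EM} asked whether a $\lambda$-free non-free group
of cardinality $\lambda$, when one exists, can be taken to be
$\lambda$-separable. Shelah \cite[1.2]{Sh521} showed that it can; the revised
edition of \cite{EM} takes this up in \S XV.4. His proof starts from the theory
of \cite{Sh161}. The given group is converted into a family of countable sets
based on a $\lambda$-system, the family is put into a normal form, and its small
subfamilies are suitably well-ordered. A new group is then defined from the
family. The earlier theorem that the group can be taken strongly $\lambda$-free
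\cite{MkSh251} rests on the same theory. Eklof and Shelah \cite[\S1]{EkSh505}
noted that even for that weaker theorem no proof was known which avoids the
combinatorial translation.

In \S1 we prove Shelah's theorem without the translation, using one gluing
construction and one induction on cardinals. Nothing from \cite{Sh161},
\cite{MkSh251} or \cite{Sh521} is assumed.

Several ingredients are old. Obtaining projections by cutting ladders is the
classical way to build $\aleph_1$-separable groups \cite[Ch.~VIII]{EM}, and
generators are labelled by ladder points in \cite[3.7]{Sh521}. Inductive
constructions of almost free groups along stationary sets are found in \cite{E}
and, using free resolutions with a decomposed kernel, in \cite[\S2]{GbSh}. Our
induction descends through non-free subquotients of least cardinality, as does
the construction of a $\lambda$-system in \cite{Sh161}. What I have not found in
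earlier work is the use of free kernels to carry $\lambda$-freeness through such
an induction (Fact~C), and the statement that the induction proves
(Main Fact~B).

\hd{Explanation of the proof}
Let $A=\bigcup_{\alpha<\lambda}A_\alpha$ be the given group. We build a group
$G$ in $\lambda$ steps, together with a map $G\to A$. Stationarily many steps
are non-free, so $G$ is not free. Each step contributes a free group to the
kernel, so the kernel is free and $G$ is $\lambda$-free.

At step $\alpha$ we add a new free group $B_\alpha$ mapping onto $A_\alpha$. A
relation imposed at a limit step $\delta$ mentions an element of $A_\delta$, and
we may represent that element in $B_\alpha$ for any large enough
$\alpha<\delta$. So the relations of step $\delta$ can be spread along a ladder
converging to $\delta$. To project $G$ onto its first $\beta$ steps we send
$B_\alpha$ to $0$ for $\alpha\ge\beta$. The generators of a step $\delta>\beta$
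can then be given consistent values, provided that the projection of its
relations onto an initial segment extends to its generators. Main Fact~B
supplies generators and relations with this property. It is proved by applying
the same gluing at smaller cardinals.

\hd{0.1 Definition}
1) A group is \emph{$\mu$-free} if its subgroups of cardinality $<\mu$ are free.

2) Let $\mu$ be regular and uncountable. A \emph{$\mu$-filtration} of $A$ is an
increasing continuous sequence $\langle A_\alpha:\alpha<\mu\rangle$ of subgroups
of cardinality $<\mu$, with $A_0=0$ and union $A$. To \emph{thin} it is to
restrict it to a club containing $0$ and renumber. Increasing sequences of
groups are not required to increase strictly.

\begin{stmt}{0.2 Theorem (singular compactness)}
If $\mu$ is singular, every $\mu$-free group of cardinality $\mu$ is free.
\end{stmt}

This is from \cite{Sh52}; see also \cite[IV.3.5]{EM}. The next observation is
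standard.

\begin{stmt}{0.3 Observation}
Let $\langle A_\alpha:\alpha<\mu\rangle$ be a $\mu$-filtration of $A$.

1) If $A$ is free, then $A/A_\alpha$ is free for club many $\alpha$. Hence $A$
is not free if $A_{\alpha+1}/A_\alpha$ is non-free for stationarily many
$\alpha$.

2) If $A$ is $\mu$-free and not free, we can thin the filtration so that every
$A/A_\alpha$ is torsion-free, the set
\[
S=\{\alpha<\mu: A_{\alpha+1}/A_\alpha\text{ is not free}\}
\]
is stationary, and $A_\beta/A_\alpha$ is free whenever $\alpha\notin S$ and
$\alpha<\beta<\mu$.
\end{stmt}

\begin{proof}
1) Fix a basis $X$ of $A$. For club many $\alpha$, the set $X\cap A_\alpha$
generates $A_\alpha$.

2) Since $A$ is torsion-free, so is $A/A_\alpha$ for club many $\alpha$. Thin to
these. Next choose $f(\alpha)>\alpha$ such that $A_{f(\alpha)}/A_\alpha$ is
non-free whenever this is possible, and thin to the ordinals closed under $f$.
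This gives the last assertion. If some club were disjoint from $S$, then along
that club, with $0$ added, all successive quotients would be free. So $A$ would
be free.
\end{proof}

\section*{\S1 Obtaining $\lambda$-separability}

We first state the theorem and the inductive statement behind it (Main Fact~B).
Facts~C and~D contain the construction, and the induction is carried out after
them.

\hd{1.1 Definition}
A group $G$ is \emph{$\lambda$-separable} if each subgroup of rank $<\lambda$
lies in a free direct summand of $G$. For torsion-free $G$ and uncountable
$\lambda$ we may read ``cardinality'' for ``rank''.

\begin{stmt}{1.2 Main Theorem (Shelah)}
Let $\lambda>\aleph_0$, and suppose that some group is $\lambda$-free but not
$\lambda^+$-free. Then $\lambda$ is regular, and some group of cardinality
$\lambda$ is $\lambda$-free and $\lambda$-separable but not free, hence not
$\lambda^+$-free.
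\end{stmt}

\hd{A Definition} Let $C\subseteq D$ be groups.

1) A \emph{witness} for $(D,C)$ is a triple $(F,K,\sigma)$, where $F$ is a free
group with $|F|\le|D/C|$, $\sigma:F\to D$ is a homomorphism, $K$ is a subgroup
of $\sigma^{-1}(C)$, and
\[
F/K\ \text{ is not free},\qquad \sigma^{-1}(C)/K\ \text{ is free}.
\]
Thus $F/K$ is a non-free group which maps to $D/C$ with free kernel.

2) A decomposition $K=\bigoplus_{i<\kappa}K_i$ of a subgroup of $F$ is
\emph{extendable} if for each $j<\kappa$ there is a homomorphism
$q_j:F\to K_{<j}$ which is the identity on $K_i$ for $i<j$ and zero on $K_i$ for
$i\ge j$. Zero summands are allowed, and no coherence among the $q_j$ is
required.

3) Suppose that $C=\bigcup_{i<\kappa}C_i$. A witness $(F,K,\sigma)$ \emph{fits}
$\langle C_i:i<\kappa\rangle$ if $K$ has an extendable decomposition
$\bigoplus_{i<\kappa}K_i$ with $\sigma(K_i)\subseteq C_i$ for all $i$.

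\begin{stmt}{Main Fact B}
Let $\kappa$ be an infinite regular cardinal, and let
$\langle C_i:i<\kappa\rangle$ be an increasing, not necessarily continuous,
sequence of subgroups of $D$ with union $C$. Assume that
\begin{enumerate}
\item[(a)] $D/C$ is torsion-free and not free;
\item[(b)] if $\kappa>\aleph_0$, then every $D/C_i$ is free.
\end{enumerate}
Then $(D,C)$ has a witness which fits $\langle C_i:i<\kappa\rangle$.
\end{stmt}

Let $(*)_\mu$ be the assertion that Main Fact~B holds, for all $\kappa$,
whenever $|D/C|<\mu$.

\begin{stmt}{C Fact (gluing)}
Let $\mu$ be regular and uncountable, let $\langle D_\alpha:\alpha<\mu\rangle$
be a $\mu$-filtration of $D$, and let $C\subseteq D$ satisfy $|D/C|=\mu$. Let
$E\subseteq\mu$ be stationary, and for $\delta\in E$ let
$(F_\delta,L_\delta,\sigma_\delta)$ be a witness for
$(D_{\delta+1}+C,\,D_\delta+C)$. For $\alpha\notin E$ let $F_\alpha$, $L_\alpha$
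and $\sigma_\alpha$ be zero. Let $B_\alpha$ be the free group on the set
$D_\alpha$, and put
\[
F=\bigoplus_{\alpha<\mu}(B_\alpha\oplus F_\alpha).
\]
Let $\sigma:F\to D$ be the natural map onto $D_\alpha$ on $B_\alpha$, and
$\sigma_\alpha$ on $F_\alpha$.

Suppose that for $\delta\in E$ we have homomorphisms
$\varphi_\delta:L_\delta\to B_{<\delta}$ such that $\sigma$ maps
\[
R_\delta=\{x-\varphi_\delta(x):x\in L_\delta\}
\]
into $C$. Put $R_\alpha=0$ for $\alpha\notin E$. Then the sum
$R=\sum_{\alpha<\mu}R_\alpha$ is direct, and $(F,R,\sigma)$ is a witness for
$(D,C)$.
\end{stmt}

\begin{proof}
All the $B_\alpha$ and $F_\alpha$ have cardinality $<\mu$, so $|F|\le\mu$. Put
\[
P_\beta=B_{<\beta}\oplus F_{<\beta},\qquad G=F/R,\qquad G_\beta=(P_\beta+R)/R .
\]
The $G_\beta$ form a $\mu$-filtration of $G$. The $F_\delta$-coordinate of a
finite sum $\sum_\gamma(x_\gamma-\varphi_\gamma(x_\gamma))$, with
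$x_\gamma\in L_\gamma$, is $x_\delta$. So the sum of the $R_\alpha$ is direct,
and $R\cap P_\beta=R_{<\beta}$. Also $P_\beta+R_\beta=P_\beta\oplus L_\beta$.
Hence
\begin{equation}\label{steps}
G_\beta\cong P_\beta/R_{<\beta},\qquad
G_{\beta+1}/G_\beta\cong P_{\beta+1}/(P_\beta+R_\beta)
\cong B_\beta\oplus(F_\beta/L_\beta).
\end{equation}
The last group is non-free for $\beta\in E$, so $G$ is not free by 0.3(1).

It remains to show that $N=\sigma^{-1}(C)/R$ is free. An element of
$N\cap G_{\beta+1}$ has a representative $u+v$ with
$u\in P_\beta\oplus B_\beta$, $v\in F_\beta$ and $\sigma(u+v)\in C$. Since
$\sigma(u)\in D_\beta+C$, also $\sigma(v)\in D_\beta+C$. So \eqref{steps} embeds
$(N\cap G_{\beta+1})/(N\cap G_\beta)$ in
\[
B_\beta\oplus\bigl(\sigma_\beta^{-1}(D_\beta+C)/L_\beta\bigr),
\]
which is free by the definition of a witness. Thus the continuous chain
$\langle N\cap G_\beta:\beta<\mu\rangle$ has free successive quotients, and $N$
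is free.
\end{proof}

\begin{stmt}{D Fact}
Let $\mu$ be regular and uncountable, and assume $(*)_\mu$. Let $A$ be a
$\mu$-free non-free group of cardinality $\mu$. Then $(A,0)$ has a witness
$(F,R,\sigma)$ such that
\begin{enumerate}
\item[$(\alpha)$] $G=F/R$ is $\mu$-free and $\mu$-separable;
\item[$(\beta)$] $R$ has an extendable decomposition
$\bigoplus_{\alpha<\mu}R_\alpha$ with all $|R_\alpha|<\mu$.
\end{enumerate}
\end{stmt}

\begin{proof}
\emph{The ladders.} Take $\langle A_\alpha:\alpha<\mu\rangle$ and $S$ as in
0.3(2). If $\mu\setminus S$ is bounded in $\mu$, let
$E=\{\delta\in S:\cf\delta=\aleph_0\}$. Otherwise let $E$ consist of the members
of $S$ which are limit points of $\mu\setminus S$. In both cases $E$ is a
stationary set of limit ordinals. For $\delta\in E$ choose a strictly increasing
cofinal map $\eta_\delta:\cf\delta\to\delta$, in the second case with values
outside $S$.

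The group $A_{\delta+1}/A_\delta$ is torsion-free, non-free and of cardinality
$<\mu$. If $\cf\delta>\aleph_0$, we are in the second case, so every
$A_{\delta+1}/A_{\eta_\delta(i)}$ is free. By $(*)_\mu$ there is a witness
$(F_\delta,L_\delta,\sigma_\delta)$ for $(A_{\delta+1},A_\delta)$ which fits
$\langle A_{\eta_\delta(i)}:i<\cf\delta\rangle$. Denote its decomposition by
$L_\delta=\bigoplus_iL_{\delta,i}$ and the maps of Definition~A(2) by
$q_{\delta,j}$.

\emph{The group.} We use the notation of Fact~C and its proof, with
$D_\alpha=A_\alpha$ and $C=0$. Each $L_{\delta,i}$ is free, and
$\sigma(L_{\delta,i})\subseteq A_{\eta_\delta(i)}=\sigma(B_{\eta_\delta(i)})$.
So we can choose $\varphi_\delta:L_\delta\to B_{<\delta}$ with
\[
\varphi_\delta(L_{\delta,i})\subseteq B_{\eta_\delta(i)},\qquad
\sigma(\varphi_\delta(x))=\sigma(x)\quad\text{for }x\in L_\delta .
\]
Fact~C gives a witness $(F,R,\sigma)$ for $(A,0)$. The induced map $G\to A$ has
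free kernel, and each subgroup of $G$ of cardinality $<\mu$ has free image in
$A$. Such a subgroup is therefore free. So $G$ is $\mu$-free.

\emph{The projections.} Fix $\beta\in\mu\setminus E$. For $\delta\in E$ above
$\beta$, let $j(\delta)$ be the least $j$ with $\eta_\delta(j)\ge\beta$. Define
$p_\beta:F\to P_\beta$ by
\[
p_\beta=
\begin{cases}
\text{the identity}&\text{on }P_\beta,\\
0&\text{on }B_\alpha,\text{ for }\alpha\ge\beta,\\
\varphi_\delta\circ q_{\delta,j(\delta)}&\text{on }F_\delta,
\text{ for }\delta\in E,\ \delta>\beta .
\end{cases}
\]
Let $\delta\in E$ be above $\beta$, and let $x\in L_{\delta,i}$. If
$i<j(\delta)$, then $p_\beta$ sends both $x$ and $\varphi_\delta(x)$ to
$\varphi_\delta(x)$. If $i\ge j(\delta)$, it sends both to $0$. Hence
\begin{equation}\label{cut}
p_\beta\text{ is zero on }R_\alpha\text{ for }\alpha\ge\beta,
\text{ and is the identity on }R_{<\beta}.
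\end{equation}
So $p_\beta$ induces a projection of $G$ onto $G_\beta$, which is free because
$|G_\beta|<\mu$. Every subset of $G$ of cardinality $<\mu$ lies in $G_\beta$ for
some successor $\beta$, and successors are not in $E$. This proves $(\alpha)$.

By \eqref{steps}, $P_\beta/R_{<\beta}$ is free, so there is a projection of
$P_\beta$ onto $R_{<\beta}$. For $\beta\notin E$, let $q_\beta$ be $p_\beta$
followed by this projection. For $\beta\in E$, let $q_\beta$ be $q_{\beta+1}$
followed by the projection $R_{<\beta}\oplus R_\beta\to R_{<\beta}$. By
\eqref{cut}, these maps show that $\bigoplus_{\alpha<\mu}R_\alpha$ is
extendable. Finally $|R_\alpha|\le|F_\alpha|<\mu$.
\end{proof}

\begin{proof}[Proof of Main Fact B]
Let $A=D/C$. We use induction on the infinite cardinal $\mu=|A|$, so $(*)_\mu$
is available.

Suppose that $D'\subseteq D$ has non-free image in $A$. Then $D'$ and
$\langle C_i\cap D':i<\kappa\rangle$ satisfy (a) and (b), and a fitting witness
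for them is also one for the original data. So by $(*)_\mu$ we may assume that
$A$ is $\mu$-free, and then $\mu$ is regular by 0.2. Taking $D'$ to be generated
by a set of coset representatives, we may also assume that $|D|=\mu$.

\medskip\noindent
\underline{Case 1}: $\mu<\kappa$. Then $\kappa>\aleph_0$ and $C=C_i$ for some
$i$, so (a) contradicts (b).

\medskip\noindent
\underline{Case 2}: $\mu=\kappa$. We first find a witness $(F,R,\tau)$ for
$(A,0)$ with an extendable decomposition $R=\bigoplus_{\alpha<\mu}R_\alpha$ in
which each $R_\alpha$ is generated by fewer than $\mu$ elements. For
$\mu>\aleph_0$, Fact~D provides one.

For $\mu=\aleph_0$, let $\tau$ map a countable free group $F$ onto $A$, and let
$R=\ker\tau=\{r_n:n<\omega\}$. Starting from $M_0=F$, we choose decompositions
$M_n=R_n\oplus M_{n+1}$ with $R_n\subseteq R$ cyclic and $r_n\in R_{<n+1}$.
Given $F=R_{<n}\oplus M_n$, let $x$ be the $M_n$-component of $r_n$, so
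$x\in R$. If $x=0$, let $R_n=0$. Otherwise divide $x$ by the greatest common
divisor of its coordinates in a basis of $M_n$. The result generates a direct
summand $R_n$ of $M_n$, and it lies in $R$ because $F/R$ is torsion-free. In the
end $R=\bigoplus_nR_n$, and the projection of $F$ onto $R_{<n}$ along $M_n$
serves as $q_n$.

In either case, lift $\tau$ to $\sigma:F\to D$. Then $\sigma^{-1}(C)=\ker\tau$,
so $(F,R,\sigma)$ is a witness for $(D,C)$. As $\kappa$ is regular, there is a
strictly increasing $h:\kappa\to\kappa$ with
$\sigma(R_\alpha)\subseteq C_{h(\alpha)}$. Put $K_{h(\alpha)}=R_\alpha$, and
$K_i=0$ for $i$ outside the range of $h$. For $j<\kappa$ the set
$\{\alpha:h(\alpha)<j\}$ is a proper initial segment of $\kappa$. So
$R=\bigoplus_{i<\kappa}K_i$ is extendable, and the witness fits.

\medskip\noindent
\underline{Case 3}: $\mu>\kappa$. Take a $\mu$-filtration
$\langle D_\alpha:\alpha<\mu\rangle$ of $D$. If $\kappa>\aleph_0$, apply 0.3(1)
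to its image in each of the free groups $D/C_i$, and thin to the intersection of
the resulting $\kappa$ clubs. Thus
\begin{equation}\label{club}
\text{if }\kappa>\aleph_0,\text{ then }D/(D_\alpha+C_i)
\text{ is free for all }\alpha<\mu,\ i<\kappa .
\end{equation}
Thin again so that the groups $A_\alpha=(D_\alpha+C)/C$ are as in 0.3(2), and
let $E$ be the set of limit ordinals in $S$.

For $\delta\in E$ consider the group $D_{\delta+1}+C$ and the sequence
$\langle D_\delta+C_i:i<\kappa\rangle$, whose union is $D_\delta+C$. The
quotient by this union is $A_{\delta+1}/A_\delta$, which has cardinality $<\mu$
and satisfies (a). Clause (b) follows from \eqref{club}. So $(*)_\mu$ gives a
fitting witness $(F_\delta,L_\delta,\sigma_\delta)$, with decomposition
$L_\delta=\bigoplus_{i<\kappa}L_{\delta,i}$ and maps $q_{\delta,j}$.

Form $F$ and $\sigma$ as in Fact~C. Since $\delta$ is a limit ordinal,
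\[
\sigma(L_{\delta,i})\subseteq D_\delta+C_i=\sigma(B_{<\delta})+C_i .
\]
Working on a basis of each $L_{\delta,i}$, choose
$\varphi_\delta:L_\delta\to B_{<\delta}$ such that
$\sigma(x-\varphi_\delta(x))\in C_i$ for $x\in L_{\delta,i}$. Fact~C gives a
witness $(F,R,\sigma)$ for $(D,C)$. We have $R=\bigoplus_{i<\kappa}K_i$ and
$\sigma(K_i)\subseteq C_i$, where
\[
K_i=\bigoplus_{\delta\in E}(1-\varphi_\delta)(L_{\delta,i}).
\]
For $j<\kappa$ let $q_j:F\to K_{<j}$ be zero on every $B_\alpha$, and
$(1-\varphi_\delta)\circ q_{\delta,j}$ on $F_\delta$ for $\delta\in E$. If
$x\in L_{\delta,i}$, then
$q_j(x-\varphi_\delta(x))=(1-\varphi_\delta)(q_{\delta,j}(x))$. This is
$x-\varphi_\delta(x)$ for $i<j$ and $0$ for $i\ge j$. So the decomposition is
extendable, and the witness fits.
\end{proof}

\begin{proof}[Proof of 1.2]
The given group has a non-free subgroup $A$ of cardinality $\le\lambda$. As $A$
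is $\lambda$-free, $|A|=\lambda$, and $\lambda$ is regular by 0.2. Main Fact~B
gives $(*)_\lambda$, so Fact~D applies to $A$. The resulting group $G$ is
$\lambda$-free and $\lambda$-separable. By the definition of a witness it is not
free and has cardinality at most $\lambda$, hence exactly $\lambda$.
\end{proof}

The construction gives a little more. Clause (b) below is the strengthening in
\cite[1.3]{Sh521}.

\begin{stmt}{1.3 Claim}
Let $A$ be a $\lambda$-free non-free group of cardinality $\lambda>\aleph_0$,
and let $W\subseteq\lambda$ be stationary. The group $G$ of 1.2 can be chosen so
that
\begin{enumerate}
\item[(a)] $A$ is the quotient of $G$ by a free subgroup;
\item[(b)] in every $\lambda$-filtration of $G$, the $\delta$-th term is a free
direct summand of $G$ for stationarily many $\delta\in W$.
\end{enumerate}
\end{stmt}

\begin{proof}
The map $G\to A$ of Fact~D is onto because $\sigma(B_\alpha)=A_\alpha$. This
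gives (a). In the proof of Fact~D we may replace $E$ by any stationary subset.
By Solovay's theorem, $E$ is the union of two disjoint stationary sets $E_0$ and
$E_1$. One of $W\setminus E_0$ and $W\setminus E_1$ is stationary, so we may
assume that $W\setminus E$ is. Now $G_\beta$ is a free direct summand for every
$\beta\notin E$, and any two $\lambda$-filtrations of $G$ agree on a club.
\end{proof}

\hd{1.4 Discussion}
For $\beta\notin E$ the quotient $G/G_\beta$ embeds in $G$, so it is
$\lambda$-free. Thus $G$ is strongly $\lambda$-free, and we also have a direct
proof of the theorem of \cite{MkSh251} mentioned in \S0. The argument uses
throughout that subgroups of free abelian groups are free. It does not address
the separate results on other varieties in \cite[\S2]{Sh521}.

\end{document}
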